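\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Optimal constants for the weighted greedy algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any weight $w$ and any $\eps>0$, we show that every $w$-greedy (resp.\ $w$-almost-greedy) basis has $w$-greedy (resp.\ $w$-almost-greedy) constant at most $1+\eps$ in some equivalent norm. One can take $\eps=0$ if and only if the basis is $w$-bidemocratic. The suppression quasi-greedy constant of any quasi-greedy basis can also be lowered to $1+\eps$, but not always to $1$. For $w\equiv1$ this answers questions of Dilworth, Kutzarova, Odell, Schlumprecht and Zs\'ak, and of Albiac, Ansorena and Temlyakov. We also prove that, if the norm is kept fixed, the known estimates in terms of the Property (A) are sharp.
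\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper is about how small the constants of the weighted greedy algorithm can be made. By a \textbf{basis} we mean a Schauder basis $\B=(e_n)_{n=1}^\infty$ of a real Banach space $(\X,\|\cdot\|)$ which, together with its biorthogonal functionals, satisfies
$$c_2:=\sup_n\max\{\|e_n\|,\|e_n^*\|\}<\infty.$$
The partial sum operators are $S_m$, and $K_b=\sup_m\|S_m\|$. A \textbf{weight} is any sequence $w=(w_n)$ of positive numbers, and $w(A)=\sum_{n\in A}w_n$.

We identify $x\in\X$ with the sequence $x(n)=e_n^*(x)$, so that the linear span of $\B$ is $c_{00}$. Inequalities, products and functions of vectors, such as $\sin x$, are understood coordinatewise, and $\{|x|\ge t\}$ stands for $\{n:|x(n)|\ge t\}$. We write $P_A$ for the coordinate projection onto $A$, $\one_A=\sum_{n\in A}e_n$, and $\one_{\sigma A}=\sum_{n\in A}\sigma_ne_n$ for signs $\sigma_n=\pm1$. We use two truncations,
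$$R_t(x)=x-P_{\{|x|\ge t\}}(x),\qquad T_t(x)=\max\{-t,\min\{x,t\}\}.$$
A norm $\rho$ on $c_{00}$ is a \textbf{lattice norm} if $\rho(a)\le\rho(b)$ whenever $|a|\le|b|$ or, equivalently, if it is invariant under changes of signs. An example is $\|a\|_u=\sup\{\|b\|:|b|\le|a|\}$.

The Thresholding Greedy Algorithm of S. V. Konyagin and V. N. Temlyakov \cite{KT} approximates $x$ by $P_A(x)$, where $A$ is a \textbf{greedy set} of $x$: a finite set with $|x(n)|\ge|x(k)|$ for $n\in A$, $k\notin A$. The basis is \textbf{quasi-greedy} if
$$\|x-P_A(x)\|\le C\|x\|$$
for all $x$ and all greedy sets $A$ of $x$, and \textbf{unconditional} if this holds for all sets $A$. The least constants are denoted by $C_q$ and $K_u$. They are also known as the suppression constants. The weighted notions below come from \cite{KPT} and \cite{DKTW}. For $w\equiv1$ they go back to \cite{KT} and \cite{DKKT}, and the prefix $w$ is then omitted.

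\begin{defn}
The basis $\B$ is \textbf{$w$-greedy} if there is $C$ such that
$$\|x-P_A(x)\|\le C\|x-y\|$$
whenever $A$ is a greedy set of $x$ and $y$ is supported in a finite set $B$ with $w(B)\le w(A)$. It is \textbf{$w$-almost-greedy} if this holds for $y=P_B(x)$. It is \textbf{$w$-democratic} if $\|\one_A\|\le C\|\one_B\|$ for all finite sets with $w(A)\le w(B)$. The least constants are $C_g$, $C_{al}$ and $C_d$, respectively.
\end{defn}

F. Albiac and P. Wojtaszczyk \cite{AW} introduced the Property (A) to describe the bases with greedy constant $1$. Its weighted form is due to P. M. Bern\'a, S. J. Dilworth, D. Kutzarova, T. Oikhberg and B. Wallis \cite{BDKOW}.

\begin{defn}
The basis $\B$ has the \textbf{$w$-Property (A)} if there is $C$ such that
\begin{equation}\label{e:A}
\|x+\one_{\sigma A}\|\le C\|x+\one_{\eta B}\|
\end{equation}
for all signs $\sigma,\eta$, whenever $\|x\|_\infty\le1$, $A$ and $B$ are finite, $w(A)\le w(B)$, and $A$, $B$, $\supp(x)$ are pairwise disjoint. The least constant is $C_a$.
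\end{defn}

This property implies $w$-democracy. The main result of \cite{BDKOW} (Theorems 2.1 and 2.2 there; see \cite{AA} for $w\equiv1$) is that, for every weight,
\begin{equation}\label{e:old}
\max\{K_u,C_a\}\le C_g\le K_uC_a,\qquad \max\{C_q,C_a\}\le C_{al}\le C_qC_a .
\end{equation}
We will see that neither product can be replaced by a smaller bound while the norm is kept fixed. Our aim is to find the best bounds that can be reached in an equivalent norm.

This problem has been studied for $w\equiv1$. With equivalent \emph{quasi}-norms the constant $1$ can always be reached \cite{AABW}, so the difficulty is to preserve convexity. S. J. Dilworth, E. Odell, Th. Schlumprecht and A. Zs\'ak \cite{DOSZ} showed that the Haar system of dyadic $H_1$ and the unit vector basis of Tsirelson's space are not $1$-greedy in any equivalent norm. Together with D. Kutzarova, they proved in \cite{DKOSZ} that every greedy basis can be made $(2+\eps)$-greedy. They obtained $1+\eps$ for bidemocratic bases and for a class containing the two examples above, and asked whether $1+\eps$ is always possible.

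Recently, F. Albiac, J. L. Ansorena, M. Berasategui and P. M. Bern\'a \cite{AABB} reached $C_{al}=1$ for quasi-greedy bidemocratic bases whose fundamental function has the lower regularity property, and $C_g=1$ for a class of bases that includes the Haar system of $L_p$, $1<p<\infty$. A. Marcos and J. L. Ansorena \cite{MA} then reached $C_g=1$ for all unconditional bidemocratic bases. The general renorming problems for $C_g$, $C_{al}$ and $C_q$ are Questions 3.1, 4.1 and 4.3 of the survey \cite{AAT}.

The plan is the following. In Section \ref{s:almost} we prove that, for every weight, both products in \eqref{e:old} can be replaced by $1+\eps$ after renorming, with no additional hypothesis, and that the same holds for $C_q$ (Theorem \ref{t:almost}). This solves the problem from \cite{DKOSZ}.

In Section \ref{s:one} we show that $C_g=1$ or $C_{al}=1$ can be reached precisely when the basis is, in addition, $w$-bidemocratic (Theorem \ref{t:one}).

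Section \ref{s:examples} contains two examples. The first shows that the products in \eqref{e:old} are sharp (Theorem \ref{t:sharp}), and the second that $C_q=1$ cannot always be reached (Theorem \ref{t:noQG}). Some questions are listed in Section \ref{s:questions}, and two standard lemmas are proved in Section \ref{s:appendix}.

\section{Renorming of $w$-greedy and $w$-almost-greedy bases}\label{s:almost}

The purpose of this section is to prove the following result.

\begin{thm}\label{t:almost}
Let $\B$ be a basis of $\X$, let $w$ be a weight, and let $0<\eps\le1$.
\begin{itemize}
\item[a)] If $\B$ is unconditional and $w$-democratic, then $C_g\le1+\eps$ in an equivalent lattice norm.
\item[b)] If $\B$ is quasi-greedy and $w$-democratic, then $C_{al}\le1+\eps$ in an equivalent norm.
\item[c)] If $\B$ is quasi-greedy, then $C_q\le1+\eps$ in an equivalent norm.
\end{itemize}
In each case the new norm lies between $\|\cdot\|$ and $M\eps^{-2}\|\cdot\|$, with $M$ independent of $\eps$.
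\end{thm}

We first reformulate the definitions of $C_{al}$ and $C_q$.

\begin{defn}\label{d:red}
Let $x,y\in c_{00}$. We call $y$ a \textbf{$w$-reduction} of $x$ if there are $t>0$ and disjoint finite sets $A,B$ with $w(B)\le w(A)$ such that
$$\|y\|_\infty\le t,\qquad |x|\ge t\text{ and }y=0\text{ on }A,\qquad x=0\text{ on }B,\qquad x=y\text{ off }A\cup B.$$
If $B=\emptyset$, we call $y$ a \textbf{simple reduction} of $x$.
\end{defn}

\begin{prop}\label{p:red}
$C_{al}$ (resp.\ $C_q$) is the least $C$ such that $\|y\|\le C\|x\|$ whenever $y$ is a $w$-reduction (resp.\ a simple reduction) of $x$.
\end{prop}

\begin{proof}
Passing to partial sums, we see that $C_{al}$ and $C_q$ can be computed on $c_{00}$. Let $G$ be a greedy set of $v\in c_{00}$, and let $F$ be a finite set with $w(F)\le w(G)$. If $y=v-P_G(v)$ is nonzero, it is a $w$-reduction of $v-P_F(v)$, with $t=\|y\|_\infty$, $A=G\setminus F$ and $B=F\setminus G$. Conversely, in the situation of Definition \ref{d:red}, $A$ is a greedy set of $v=x+P_B(y)$, and $y=v-P_A(v)$, $x=v-P_B(v)$. For $C_q$, take $F=B=\emptyset$.
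\end{proof}

In the next two results no Banach space is given in advance, and the index set $\N$ may be replaced by a finite set. Let $\rho$ be a lattice norm on $c_{00}$. We say that a seminorm $q$ on $c_{00}$ has \textbf{weak type $\rho$} with constant $\Gamma$ if
$$t\,\rho(\one_{\{|x|\ge t\}})\le\Gamma q(x)\qquad(x\in c_{00},\ t>0).$$
Since $\min\{x^2,r^2\}=\int_0^r2s\,\one_{\{|x|\ge s\}}\,ds$, this implies $\rho(\min\{x^2,r^2\})\le2r\Gamma q(x)$. Now $0\le 1-\cos x\le\frac12\min\{x^2,4\}$ and $|R_1(x)-\sin x|\le\min\{x^2,1\}$, so
\begin{equation}\label{e:trig}
\rho(1-\cos x)\le2\Gamma q(x),\qquad \rho(R_1(x)-\sin x)\le2\Gamma q(x).
\end{equation}
Thus $\sin x$ can play the role of a truncation of $x$. Its advantage is that the sine of an average of sines is again an average of sines, up to an error controlled by $\rho$. This comes from the formula for the characteristic function of a compound Poisson distribution.

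\begin{lem}\label{l:poisson}
Let $\|\cdot\|$ be a norm on $c_{00}$ of weak type $\rho$ with constant $\Gamma$, and set
$$p(y)=\inf\Big\{\sum_{j=1}^m\lambda_j\|x_j\|:\ y=\sum_{j=1}^m\lambda_j\sin x_j,\ m\in\N,\ \lambda_j>0,\ x_j\in c_{00}\Big\}.$$
\begin{itemize}
\item[i)] $p$ is a seminorm on $c_{00}$, and $p\le\|\cdot\|$.
\item[ii)] $p$ has weak type $\rho$ with constant $8\Gamma$.
\item[iii)] If $t>0$ and $p(y)<S$, there is $v\in c_{00}$ with $p(v)\le S$ and $\rho(R_t(y)-v)\le18\Gamma S$.
\end{itemize}
\end{lem}

\begin{proof}
i) The function $p$ is subadditive, even and positively homogeneous. It is finite because $e_n=\sin(\frac\pi2e_n)$. Hence it is a seminorm, and is continuous on finite-dimensional subspaces. So $p(y)=\lim_{\lambda\to\infty}p(\lambda\sin(y/\lambda))\le\|y\|$.

ii) Let $p(y)<S$, and write $y=\sum_j\lambda_j\sin x_j$ with $\sum_j\lambda_j\|x_j\|\le S$. Put
$$a=\sum_j\lambda_j(1-\cos x_j)\ge0.$$
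By \eqref{e:trig}, $\rho(a)\le2\Gamma S$. Let $\nu_j$ be independent Poisson random variables with means $\lambda_j$, and let $Z=\sum_j\nu_jx_j$. This random vector is supported in a fixed finite set, and $\E\|Z\|\le S$. In each coordinate,
$$\E e^{iZ}=\prod_j\exp\big(\lambda_j(e^{ix_j}-1)\big)=e^{-a}e^{iy}.$$
Hence $|e^{iy}-\E e^{iZ}|=1-e^{-a}\le a$. Taking real and imaginary parts,
\begin{equation}\label{e:reim}
1-\cos y\le\E(1-\cos Z)+a,\qquad|\sin y-\E\sin Z|\le a.
\end{equation}
The first inequality and \eqref{e:trig} give $\rho(1-\cos y)\le4\Gamma S$. Therefore $\rho(1-\cos y)\le4\Gamma p(y)$ for every $y\in c_{00}$. For real $\xi$ with $|\xi|\ge1$ we have $\int_0^2(1-\cos s\xi)\,ds=2-\xi^{-1}\sin2\xi\ge1$. Consequently,
$$\rho(\one_{\{|y|\ge1\}})\le\int_0^2\rho(1-\cos sy)\,ds\le\int_0^24\Gamma s\,p(y)\,ds=8\Gamma p(y),$$
and ii) follows by homogeneity.

iii) As $R_t(y)=tR_1(y/t)$, we may assume that $t=1$. With $Z$ as above, let $v=\E\sin Z$. Then $p(v)\le\E\,p(\sin Z)\le\E\|Z\|\le S$. By ii), we can apply \eqref{e:trig} to $p$ with the constant $8\Gamma$. Together with \eqref{e:reim}, this yields
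$$\rho(R_1(y)-v)\le\rho(R_1(y)-\sin y)+\rho(a)\le16\Gamma S+2\Gamma S.\qedhere$$
\end{proof}

Let $\varphi:[0,\infty)\to[0,\infty)$ be concave and nondecreasing, and vanish exactly at $0$. Then $\varphi$ is subadditive and $\varphi(s)/s$ is nonincreasing. The associated \textbf{$w$-Lorentz norm} is the lattice norm
$$\Lambda(a)=\int_0^\infty\varphi\big(w(\{|a|>s\})\big)\,ds\qquad(a\in c_{00});$$
see Remark \ref{r:lorentz}. Note that $\Lambda(\one_E)=\varphi(w(E))$.

\begin{prop}\label{p:main}
In the setting of Lemma \ref{l:poisson}, let $0<\delta\le\frac12$, $L=7\Gamma\delta^{-2}$, and
$$\tn{x}=\inf\{\rho(a)+Lp(b):\ x=a+b,\ a,b\in c_{00}\}.$$
Then $\tn{\cdot}$ is a norm of weak type $\rho$ with constant $2$, and $\tn{x}\le\min\{\rho(x),L\|x\|\}$. Moreover,
\begin{equation}\label{e:main}
\tn{y}\le(1+6\delta)\tn{x}
\end{equation}
for every simple reduction $y$ of $x$. If $\rho$ is a $w$-Lorentz norm, \eqref{e:main} holds for every $w$-reduction.
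\end{prop}

\begin{proof}
Clearly $\tn{\cdot}$ is a seminorm satisfying the stated upper bound. If $x=a+b$, then $\{|x|\ge t\}\subset\{|a|\ge t/2\}\cup\{|b|\ge t/2\}$, so
$$t\rho(\one_{\{|x|\ge t\}})\le2\rho(a)+16\Gamma p(b)\le2\big(\rho(a)+Lp(b)\big).$$
This is the weak type estimate, and it shows that $\tn{\cdot}$ is a norm.

Let $x,y,t,A,B$ be as in Definition \ref{d:red}, and let $x=a+b$. Put $E=\{|b|\ge\delta t\}$ and write
$$y=R_{\delta t}(b)+P_E(y)+a_1+a_2,\qquad a_1=P_{A\setminus E}(y-b),\quad a_2=P_{(A\cup E)^c}(y-b).$$
By Lemma \ref{l:poisson},
\begin{equation}\label{e:pieces}
\tn{R_{\delta t}(b)}\le(L+18\Gamma)p(b),\qquad\rho(P_E(y))\le t\rho(\one_E)\le8\Gamma\delta^{-1}p(b).
\end{equation}
On $A\setminus E$ we have $|a_1|=|b|\le\delta t$ and $|a|\ge(1-\delta)t$, so $|a_1|\le\frac{\delta}{1-\delta}|a|$. Off $A\cup B\cup E$ we have $a_2=a$. We claim that, in both cases of the statement,
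\begin{equation}\label{e:claim}
\rho(a_1+a_2)\le(1+6\delta)\rho(a)+3t\rho(\one_E).
\end{equation}
If $B=\emptyset$, this is clear, because $|a_1+a_2|\le|a|$.

Suppose that $\rho=\Lambda$, and let $\theta=\frac{1-\delta}{1+\delta}\ge\frac13$. Since $|a_2|\le(1+\delta)t$, the set $\{|\theta a_2|>s\}$ is empty for $s\ge(1-\delta)t$. For $0<s<(1-\delta)t$ it is contained in $B\cup(\{|a|>s\}\setminus A)$, while $A\setminus E\subset\{|a|>s\}$. As $w(B)\le w(A)$, we get
$$w(\{|\theta a_2|>s\})\le w(A)+w(\{|a|>s\}\setminus A)\le w(E)+w(\{|a|>s\}).$$
By the subadditivity of $\varphi$, $\theta\Lambda(a_2)\le\Lambda(a)+t\Lambda(\one_E)$. Since $\frac{\delta}{1-\delta}+\frac1\theta=\frac{1+2\delta}{1-\delta}\le1+6\delta$, this proves \eqref{e:claim}.

Combining \eqref{e:pieces} and \eqref{e:claim}, and using $18\Gamma+32\Gamma\delta^{-1}\le41\Gamma\delta^{-1}\le6\delta L$, we obtain
$$\tn{y}\le(1+6\delta)\rho(a)+(L+18\Gamma+32\Gamma\delta^{-1})p(b)\le(1+6\delta)\big(\rho(a)+Lp(b)\big).$$
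It remains to take the infimum over $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:almost}]
For c), let $\rho=\|\cdot\|_u$. For b), let $\rho$ be the $w$-Lorentz norm given by Lemma \ref{l:phi}. By Lemmas \ref{l:trunc} and \ref{l:phi}, in both cases $\|\cdot\|\le\rho$, and $\|\cdot\|$ has weak type $\rho$ with a constant $\Gamma\ge C_q$. Apply Proposition \ref{p:main} with $\delta=\eps/6$. By \eqref{e:trig},
$$\|\sin x\|\le\|R_1(x)\|+\rho(R_1(x)-\sin x)\le3\Gamma\|x\|\le L\|x\|.$$
Hence $\|b\|\le Lp(b)$ for all $b\in c_{00}$, and therefore
$$\|x\|\le\tn{x}\le252\,\Gamma\eps^{-2}\|x\|\qquad(x\in c_{00}).$$
So $\tn{\cdot}$ extends to an equivalent norm on $\X$. Now b) and c) follow from \eqref{e:main} and Proposition \ref{p:red}.

For a), first replace $\|\cdot\|$ by the equivalent lattice norm $\|\cdot\|_u$, and then proceed as in b). Since the sine is odd, $p$ is invariant under changes of signs, and so is $\tn{\cdot}$. For a lattice norm $C_g=C_{al}$, because $|x-P_B(x)|\le|x-y|$ whenever $\supp(y)\subset B$.
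\end{proof}

\section{$w$-Bidemocratic bases and the constant one}\label{s:one}

We now determine when $\eps=0$ is possible in parts a) and b) of Theorem \ref{t:almost}. The answer involves a weighted version of the bidemocracy of \cite{DKKT}.

\begin{defn}
The basis $\B$ is \textbf{$w$-bidemocratic} if there is $C$ such that
$$\|\one_{\sigma A}\|\,\Big\|\sum_{n\in B}\eta_nw_ne_n^*\Big\|\le Cw(B)$$
for all signs $\sigma,\eta$ and all finite sets with $w(A)\le w(B)$.
\end{defn}

\begin{thm}\label{t:one}
Let $\B$ be a basis of $\X$ and let $w$ be a weight.
\begin{itemize}
\item[a)] There is an equivalent norm with $C_g=1$ if and only if $\B$ is unconditional and $w$-bidemocratic. In that case it can be chosen to be a lattice norm.
\item[b)] There is an equivalent norm with $C_{al}=1$ if and only if $\B$ is quasi-greedy and $w$-bidemocratic.
\end{itemize}
\end{thm}

For $w\equiv1$, the sufficiency in a) is the theorem of \cite{MA}. The sufficiency in b) was proved in \cite{AABB} for $w\equiv1$ under the lower regularity property. Problem 5 of \cite{AAT} asks for it, with $1+\eps$ in place of $1$, without that assumption.

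\begin{rem}\label{r:A}
Part b) also describes the bases that have the $w$-Property (A) with $C_a=1$ in some equivalent norm. Indeed, as in \cite{AA}, if $C_a=1$ then \eqref{e:A} with $A=\emptyset$ and $|B|=1$ shows that deleting a largest coefficient does not increase the norm. Thus $C_q=1$, and by \eqref{e:old} the conditions $C_a=1$ and $C_{al}=1$ are equivalent.
\end{rem}

In this section we write $\int_Df=\sum_{n\in D}w_nf(n)$ and $\int f=\int_\N f$. A $w$-bidemocratic basis is $w$-democratic, because $w(B)\le\|\one_B\|\,\|\sum_{n\in B}w_ne_n^*\|$. For a $w$-democratic basis, let $\varphi$ be the function of Lemma \ref{l:phi}. By \eqref{e:phi}, and since $\varphi(s)/s$ is nonincreasing, $\B$ is $w$-bidemocratic if and only if there is $\Delta$ such that
\begin{equation}\label{e:bidem}
\frac{\varphi(s)}{s}\int_D|x|\le\Delta\|x\|\qquad(x\in c_{00},\ s>0,\ D\text{ finite},\ w(D)\le s).
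\end{equation}
It suffices to check \eqref{e:bidem} for $s=w(D)$.

We start with the sufficiency. As in \cite{DKOSZ} and \cite{AABB}, the new norm is built from functionals that consist of a flat part and a tail. We restrict these functionals by a bound on their total mass, which can be preserved exactly along $w$-reductions.

\begin{prop}\label{p:suff}
If $\B$ is quasi-greedy and $w$-bidemocratic, there is an equivalent norm with $C_{al}=1$. It is a lattice norm if $\|\cdot\|$ is.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of $k\in c_{00}$ such that $|\int kx|\le\|x\|$ for all $x$. By \eqref{e:phi},
\begin{equation}\label{e:k}
\int_F|k|\le\varphi(w(F))\qquad(k\in\mathcal K,\ F\text{ finite}).
\end{equation}
Consider tuples $(k,c,s,Z,D)$, where $k\in\mathcal K$, $c,s\ge0$, and $Z,D$ are finite sets. Call such a tuple admissible if
\begin{equation}\label{e:adm}
w(Z)\le s,\qquad w(D)\le s,\qquad cs+\int_{Z^c}|T_c(k)|\le\int|k|.
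\end{equation}
For $x\in c_{00}$ define
$$\tn{x}=\sup\Big\{c\int_D|x|+\int_{(Z\cup D)^c}T_c(k)\,x:\ (k,c,s,Z,D)\text{ admissible}\Big\}.$$
This function is sublinear, and it is even because $\mathcal K=-\mathcal K$. If $\|\cdot\|$ is invariant under changes of signs, so are $\mathcal K$ and $\tn{\cdot}$.

\underline{Lower estimate:} The tuple $(k,\|k\|_\infty,0,\emptyset,\emptyset)$ is admissible for every $k\in\mathcal K$. If $f\in\X^*$ has norm one, then $K_b^{-1}f\circ S_m$ is represented by an element of $\mathcal K$. Hence $\tn{x}\ge\|x\|/K_b$.

\underline{Upper estimate:} Fix an admissible tuple and $x\in c_{00}$ with $\|x\|=1$. Let $E=\{|k|>c\}$ and $r=w(E)$. By \eqref{e:k}, $cr\le\varphi(r)$. We claim that $cs\le2\varphi(s)$, and we may assume $s>0$. If $r\ge s$, then $c\le\varphi(r)/r\le\varphi(s)/s$. If $r<s$, then \eqref{e:adm} and \eqref{e:k} give $cs\le\int_{Z\cup E}|k|\le2\varphi(s)$.

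By the claim and \eqref{e:bidem}, both $c\int_D|x|$ and $c\int_Z|x|$ are at most $2\Delta$. So the expression in the supremum is at most $6\Delta+\int T_c(k)x$. If $r=0$, the last integral is at most $1$. If $r>0$, we use the duality argument of \cite[Section 5]{DKKT}. With $\Gamma$ as in \eqref{e:weak}, let $\tau=2\Gamma/\varphi(r)$ and $G=\{|x|\ge\tau\}$. Then $\varphi(w(G))\le\varphi(r)/2$, so $w(G)\le r$, and
\begin{align*}
\int T_c(k)x&=\int_GT_c(k)x+\int kR_\tau(x)-\int_E\big(k-T_c(k)\big)R_\tau(x)\\
&\le\frac{\varphi(r)}r\int_G|x|+C_q+\tau\int_E|k|\le\Delta+C_q+2\Gamma.
\end{align*}
Thus $\tn{\cdot}$ extends to an equivalent norm on $\X$.

\underline{$w$-Almost-greediness:} Let $x,y,t,A,B$ be as in Definition \ref{d:red}. By Proposition \ref{p:red}, we have to show that $\tn{y}\le\tn{x}$, and we may assume $t=1$. Fix an admissible tuple $(k,c,s,Z,D)$. Since $y=0$ on $A$, replacing $D$ by $D\setminus A$ does not change the value of the tuple at $y$. So we assume $D\cap A=\emptyset$. Put
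$$D'=(D\setminus B)\cup A,\qquad Z'=Z\cup(B\setminus D),\qquad s'=s+w(A)-w(B\cap D).$$
Then $w(D')\le s'$ and $w(Z')\le s+w(B\setminus D)\le s'$. Let $h=P_{Z^c}(T_c(k))$. The continuous function
$$\gamma\mapsto\gamma s'+\int_{(Z')^c}|T_\gamma(k)|$$
vanishes at $0$. At $\gamma=c$ it is at least $cs'+\int|h|-cw(B\setminus D)\ge cs+\int|h|$. Hence there is $c'\in[0,c]$ such that $h'=P_{(Z')^c}(T_{c'}(k))$ satisfies
$$c's'+\int|h'|=cs+\int|h|.$$
In particular, $(k,c',s',Z',D')$ is admissible.

We have $|h-h'|=|h|-|h'|$, so $\int|h-h'|=c's'-cs$. Recall that $|y|\le1$, $y=0$ on $A$, $x=0$ on $B$, and $h'=0$ on $B\setminus D$. Therefore
$$\int_{D^c}hy\le\int_{D^c}h'y+c's'-cs=\int_{(D')^c}h'x+c's'-cs.$$
On the other hand, since $|x|\ge1$ on $A$,
\begin{align*}
c\int_D|y|&\le(c-c')s+c'\int_{D\setminus B}|x|+c'w(B\cap D)\\
&\le(c-c')s+c'\int_{D'}|x|-c'w(A)+c'w(B\cap D)=c'\int_{D'}|x|+cs-c's'.
\end{align*}
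Adding the two estimates,
$$c\int_D|y|+\int_{D^c}hy\le c'\int_{D'}|x|+\int_{(D')^c}h'x\le\tn{x}.\qedhere$$
\end{proof}

The proof of the necessity alternates between two known arguments. Where the norms of sums of basis vectors grow quickly we use norming functionals, an idea from \cite{DOSZ}. Where they grow slowly we sum the weak type estimate, as is done in \cite{DKKT} under the upper regularity property.

\begin{prop}\label{p:nec}
If $C_{al}=1$, then $\B$ is $w$-bidemocratic.
\end{prop}

\begin{proof}
By Proposition \ref{p:red}, $C_q=1$ and, for every sequence of signs $\sigma$,
\begin{equation}\label{e:mono}
\|\one_{\sigma F}\|\le\|\one_{\sigma G}\|\quad\text{whenever }w(F)\le w(G).
\end{equation}
So Lemma \ref{l:phi} provides $\varphi$ and $\Gamma$, and we must prove \eqref{e:bidem}. Let $W=\sup_nw_n$. If $W=\infty$, then $\varphi$ is bounded, because $\varphi(w_n)\le\Gamma c_2$. In this case \eqref{e:bidem} follows from $\|x\|_\infty\le c_2\|x\|$. Assume now that $W<\infty$.

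Fix $x\in c_{00}$ with $\|x\|=1$. Choose signs $\sigma$ with $\sigma x=|x|$, and a permutation $\pi$ of $\N$ such that $|x(\pi(m))|$ is nonincreasing. For $m\ge0$ put
$$A_m=\{\pi(1),\dots,\pi(m)\},\qquad s_m=w(A_m),\qquad d_m=\|\one_{\sigma A_m}\|.$$
By \eqref{e:phi} and \eqref{e:weak}, for $m\ge1$,
\begin{equation}\label{e:dm}
d_m\le\varphi(s_m)\le\Gamma d_m,\qquad|x(\pi(m))|\le\Gamma/\varphi(s_m).
\end{equation}
Let $C=\max\{2\Gamma,\,8+c_2\varphi(2W)\}$. We show by strong induction on $m\ge1$ that
\begin{equation}\label{e:ind}
\int_{A_m}|x|\le C\frac{s_m}{d_m}.
\end{equation}

\underline{\textbf{Case 1:}} There is $i<m$ with $d_i>\frac12(1+u)d_m$, where $u=s_i/s_m$. Then $i\ge1$. By the induction hypothesis, \eqref{e:dm}, and $2\Gamma\le C$,
$$\int_{A_m}|x|\le\frac{Cs_i+\Gamma(s_m-s_i)}{d_i}\le\frac{2Cu+2\Gamma(1-u)}{1+u}\cdot\frac{s_m}{d_m}\le C\frac{s_m}{d_m}.$$

\underline{\textbf{Case 2:}} There is no such $i$. With $\lambda=d_m/(2s_m)$, this means that
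$$d_m-d_i\ge\lambda(s_m-s_i)\qquad(0\le i\le m).$$
Take $f\in\X^*$ of norm one with $f(\one_{\sigma A_m})=d_m$. For every $H\subset A_m$,
$$f(\one_{\sigma H})\ge d_m-\|\one_{\sigma(A_m\setminus H)}\|.$$
By \eqref{e:mono}, it follows that $\sigma_nf(e_n)\ge0$ for $n\in A_m$. Now let
$$H=\{n\in A_m:\sigma_nf(e_n)<\lambda w_n/2\},$$
and let $i\ge0$ be the least index with $s_i\ge w(A_m\setminus H)$. Then $i\le m$ and $s_i\le s_m-w(H)+W$. Using \eqref{e:mono} again,
$$\tfrac\lambda2w(H)\ge f(\one_{\sigma H})\ge d_m-d_i\ge\lambda(w(H)-W).$$
Thus $w(H)\le2W$, and
$$\int_H|x|\le c_2\min\{2W,s_m\}\le c_2\varphi(2W)\frac{s_m}{\varphi(s_m)}\le c_2\varphi(2W)\frac{s_m}{d_m}.$$
Moreover, $\frac\lambda2\int_{A_m\setminus H}|x|\le f(P_{A_m}(x))\le2$, that is, $\int_{A_m\setminus H}|x|\le8s_m/d_m$. This proves \eqref{e:ind}.

Finally, let $D$ be a finite set with $s=w(D)>0$, and let $m$ be the least index with $s_m\ge s$. Since $s/\varphi(s)$ is nondecreasing, \eqref{e:dm} and \eqref{e:ind} give
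$$\int_D|x|\le\int_{A_{m-1}}|x|+s|x(\pi(m))|\le(C+1)\Gamma\frac{s}{\varphi(s)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
Unconditionality, quasi-greediness and $w$-bidemocracy are not affected by renorming. So the conditions are necessary by \eqref{e:old}, Proposition \ref{p:nec}, and $C_{al}\le C_g$. Proposition \ref{p:suff} gives the sufficiency in b). For a), apply it to $\|\cdot\|_u$, and recall that $C_g=C_{al}$ for lattice norms.
\end{proof}

\section{Examples}\label{s:examples}

Throughout this section, $w\equiv1$.

\subsection{Example showing that the products in \eqref{e:old} are sharp}

\begin{thm}\label{t:sharp}
For all $K\ge1$, $C>1$ and $\eps>0$ there is a basis with
$$C_q\le K_u\le K,\qquad C_a\le C,\qquad C_g\ge C_{al}\ge KC-\eps.$$
\end{thm}

The value $C=1$ has to be excluded, by Remark \ref{r:A}. The example contains a vector of small norm whose coefficients dominate those of a flat vector of large norm. A related phenomenon is used in \cite{AAB} to separate near unconditionality from truncation quasi-greediness.

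\begin{proof}
Choose $\alpha\in(0,1)$, and then $\delta\in(0,\alpha)$, so small that
$$\kappa:=\frac{\delta}{\alpha(1-\alpha)}\le\frac12,\qquad C':=\frac{C}{1+8\kappa^{1-\alpha}}\ge1,\qquad(1-\alpha)KC'\ge KC-\eps.$$
Take $N\in\N$ with $N^\delta\ge K$. Let $z=\sum_{n\le N}n^{\delta-\alpha}e_n$ and $\Omega=\{n:n>N\}$. For $m\in\N$ write $\bar m=\min\{m,N\}$, and define on $c_{00}$
$$M_m(x)=m^{\alpha-1}\max_{|F|=m}\sum_{n\in F}|x(n)|,\qquad f_m(x)=\delta\bar m^{-\delta}\sum_{n\le\bar m}n^{\alpha-1}x(n),$$
and $p_m(x)=M_m(x-f_m(x)z)$. For $0<\beta\le1$ we have $(m^\beta-1)/\beta\le\sum_{n\le m}n^{\beta-1}\le m^\beta/\beta$. Hence
$$M_m(z)\le\frac{\bar m^\delta}{1-\alpha},\qquad1-\bar m^{-\delta}\le f_m(z)\le1,$$
and $0\le f_m(P_D(z))\le1$ for every set $D$. It follows that
\begin{equation}\label{e:z}
p_m(z)\le\frac1{1-\alpha},\qquad p_m(P_D(z))\le M_m(z)\le\frac{N^\delta}{1-\alpha}.
\end{equation}
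Also, if $\|v\|_\infty\le1$, then
\begin{equation}\label{e:pert}
|p_m(v)-M_m(v)|\le|f_m(v)|M_m(z)\le\kappa\min\{m,|\supp(v)|\}^\alpha.
\end{equation}
Let $\X$ be the completion of $c_{00}$ under
$$\|x\|=\sup_{m\in\N,\,D\subset\N}\max\big\{p_m(x),\ K^{-1}p_m(P_D(x)),\ C'M_m(P_\Omega(x))\big\}.$$
By \eqref{e:pert}, $\|x\|\ge p_1(x)\ge\frac12\|x\|_\infty$ and $\|e_n\|\le2C'$. Clearly $\|P_D(x)\|\le K\|x\|$ for every $D$. So the unit vectors form a basis with $K_u\le K$.

\underline{Property (A):} Let $x=u+\one_{\sigma A}$ and $x'=u+\one_{\eta B}$, where $u\in c_{00}$, $\|u\|_\infty\le1$, the sets $A,B,\supp(u)$ are pairwise disjoint, and $|A|\le|B|=r$ with $r\ge1$. Then $M_m(x)\le M_m(x')$ for all $m$, and $\|x'\|\ge p_r(x')\ge r^\alpha/2$ by \eqref{e:pert}. Put $\omega=\kappa^{1-\alpha}r^\alpha$.

If $m\le r/\kappa$, then $\kappa m^\alpha\le\omega$, and \eqref{e:pert} gives
$$p_m(x)\le p_m(x')+2\omega,\qquad M_m(P_\Omega(x))\le M_m(x')\le p_m(x')+\omega.$$
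If $m>r/\kappa$, then $rm^{\alpha-1}\le\omega$ and $p_m(x-x')\le2rm^{\alpha-1}+\kappa(2r)^\alpha\le4\omega$, so
$$p_m(x)\le p_m(x')+4\omega,\qquad M_m(P_\Omega(x))\le M_m(P_\Omega(x'))+\omega.$$
Replacing $u$ and $A$ by $P_D(u)$ and $A\cap D$, we also get $p_m(P_D(x))\le p_m(P_{D\cup B}(x'))+4\omega$ for all $m$ and $D$. Altogether,
$$\|x\|\le C'(\|x'\|+4\omega)\le C'(1+8\kappa^{1-\alpha})\|x'\|=C\|x'\|.$$

\underline{The almost-greedy constant:} The vector $y=N^{\delta-\alpha}\one_{\{N+1,\dots,2N\}}$ is a $w$-reduction of $z$, and $\|y\|\ge C'M_N(y)=C'N^\delta$. By \eqref{e:z}, $\|z\|\le N^\delta/(K(1-\alpha))$. Hence $C_{al}\ge(1-\alpha)KC'$.
\end{proof}

\subsection{Example of an almost-greedy basis with $C_q>1$ in every equivalent norm}

\begin{thm}\label{t:noQG}
There is a quasi-greedy and democratic basis for which no equivalent norm has $C_q=1$.
\end{thm}

\begin{proof}
Fix $n\in\N$. For $1\le j\le n$ define $k_j\in\R^n$ by $k_j(i)=1/(i-j)$ for $i\ne j$, and $k_j(j)=0$. The discrete Hilbert transform is of weak type $(1,1)$ (see, e.g., \cite{HMW}). Thus there is an absolute constant $C_H$ such that
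$$t\,\Big|\Big\{\Big|\sum_jf(j)k_j\Big|\ge t\Big\}\Big|\le C_H\|f\|_1\qquad(f\in\R^n,\ t>0).$$
Therefore $x\mapsto\inf\{\|a\|_1+\|f\|_1:x=a+\sum_jf(j)k_j\}$ is a norm on $\R^n$ of weak type $\|\cdot\|_1$, with an absolute constant. Proposition \ref{p:main}, with $\delta=\frac12$, gives a norm $q_n$ on $\R^n$ and an absolute constant $L$ such that
\begin{equation}\label{e:qn}
\tfrac12\,t\,|\{|y|\ge t\}|\le q_n(y)\le\|y\|_1,\qquad q_n(k_j)\le L,\qquad q_n(y-P_A(y))\le4q_n(y)
\end{equation}
for all $y\in\R^n$, $t>0$, and greedy sets $A$ of $y$.

Let $Y_n$ be the product of $n$ copies of $\R^n$, with the norm
$$\|(v_1,\dots,v_n)\|=\max\Big\{\sum_lq_n(v_l),\ \max_l\|v_l\|_1\Big\}.$$
Let $\X$ be the $\ell_1$-sum of the spaces $Y_n$, and list its unit vectors one copy of $\R^n$ after another. A partial sum projection cuts at most one copy, so its norm is at most $2$. Thus we obtain a basis, with $c_2=1$. By \eqref{e:qn}, $C_q\le4$ and $|A|/2\le\|\one_A\|\le|A|$.

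For $y\in\R^n$ put $Jy=(y,\dots,y)\in Y_n$. Since $\|y\|_1\le n\|y\|_\infty\le2nq_n(y)$, we have
$$nq_n(y)\le\|Jy\|\le2nq_n(y).$$
Suppose that $C_q=1$ for a norm with $\|\cdot\|\le\tn{\cdot}\le M\|\cdot\|$. By Lemma \ref{l:trunc}, $\tn{T_t(x)}\le\tn{x}$. Let $n\ge4$ be even, let $t=\frac12\log(n/2)$, and define
$$y_0=0,\qquad y_j=T_t(y_{j-1}+k_j)\quad(1\le j\le n).$$
As $J$ commutes with $T_t$, we get $\tn{Jy_n}\le\sum_j\tn{Jk_j}\le2MLn^2$.

Fix $i\le n/2$. We have $|y_i(i)|\le t$, and $k_j(i)<0$ for $j>i$. Since $\sum_{l=1}^{n-i}1/l\ge2t$,
$$y_n(i)=\max\Big\{-t,\ y_i(i)-\sum_{l=1}^{n-i}\frac1l\Big\}=-t.$$
By \eqref{e:qn}, $\tn{Jy_n}\ge nq_n(y_n)\ge tn^2/4$. Thus $\log(n/2)\le16ML$, which is false for large $n$.
\end{proof}

\section{Questions}\label{s:questions}
\begin{itemize}
\item Which quasi-greedy bases have $C_q=1$ in some equivalent norm?
\item What is the optimal order of the distortion in Theorem \ref{t:almost} as $\eps\to0$?
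\item For which weights does the analogue of Theorem \ref{t:sharp} hold?
\end{itemize}

\section{Appendix}\label{s:appendix}

The two lemmas below are standard in substance; compare \cite{DKKT}, \cite[Lemma 7.1]{BDKOW} and \cite[Section 3]{DKOSZ}. We prove them in the form used above.

\begin{lem}\label{l:trunc}
If $\B$ is quasi-greedy, then for $x\in c_{00}$ and $t>0$,
$$\|T_t(x)\|\le C_q\|x\|,\qquad t\|\one_{\{|x|\ge t\}}\|_u\le4C_q^2\|x\|.$$
\end{lem}

\begin{proof}
We have $\|R_s(x)\|\le C_q\|x\|$ for all $s>0$, and $T_t(x)=\int_0^1R_{t/s}(x)\,ds$. This gives the first estimate. Let $E=\{|x|\ge t\}$ and let $\sigma$ be the signs of $x$. Then $t\one_{\sigma E}=T_t(x)-R_t(x)$ has norm at most $2C_q\|x\|$. Every subset of $E$ is a greedy set of $\one_{\sigma E}$, so $\|\one_{\sigma F}\|\le C_q\|\one_{\sigma E}\|$ for $F\subset E$. By convexity, $\|\one_E\|_u=\max_\eta\|\one_{\eta E}\|\le2C_q\|\one_{\sigma E}\|$.
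\end{proof}

\begin{lem}\label{l:phi}
Let $\B$ be $w$-democratic, and put $C_0=\max\{2C_d,c_2^2\}$. There is a concave nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$, vanishing exactly at $0$, such that
\begin{equation}\label{e:phi}
\|\one_B\|_u\le\varphi(w(B))\le6C_0\|\one_B\|\qquad(B\text{ finite}).
\end{equation}
Its $w$-Lorentz norm satisfies $\|\cdot\|\le\Lambda$. If $\B$ is also quasi-greedy and $\Gamma=24C_0C_q^2$, then
\begin{equation}\label{e:weak}
t\,\varphi\big(w(\{|x|\ge t\})\big)\le\Gamma\|x\|\qquad(x\in c_{00},\ t>0).
\end{equation}
\end{lem}

\begin{proof}
For $s>0$ let $\psi(s)=\sup_A\min\{1,s/w(A)\}\|\one_A\|_u$, where $A$ runs over the nonempty finite sets. Given nonempty finite sets $A$ and $B$, split $A$ into as few pieces as possible, each of which is a singleton or has weight at most $w(B)$. At most one piece has weight at most $w(B)/2$, so there are at most $1+2w(A)/w(B)$ pieces. Each piece $F$ satisfies $\|\one_F\|_u\le C_0\|\one_B\|$. Hence
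$$\|\one_B\|_u\le\psi(w(B))\le3C_0\|\one_B\|.$$
Also $\psi(s)\le\max\{1,s/r\}\psi(r)$ for $r,s>0$, so $\psi$ is finite. Put $\varphi(0)=0$ and $\varphi(s)=\inf_{r>0}(1+s/r)\psi(r)$ for $s>0$. This function is concave and nondecreasing, and $\psi\le\varphi\le2\psi$ on $(0,\infty)$. This proves \eqref{e:phi}.

From $|a|=\int_0^\infty\one_{\{|a|>s\}}\,ds$ we get $\|a\|\le\|a\|_u\le\Lambda(a)$. Finally, \eqref{e:weak} follows from \eqref{e:phi} and Lemma \ref{l:trunc}.
\end{proof}

\begin{rem}\label{r:lorentz}
We recall why $\Lambda$ is subadditive. For vectors supported in a fixed finite set, only finitely many values of $\varphi$ matter. So $\varphi$ may be replaced by a positive linear combination of functions $s\mapsto\min\{s,r\}$. For such a function,
$$\Lambda(a)=\max\Big\{\sum_nw_n\theta_n|a(n)|:\ 0\le\theta_n\le1,\ \sum_nw_n\theta_n\le r\Big\},$$
which is subadditive.
\end{rem}

\end{document}
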